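\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tU}{\widetilde U}
\newcommand{\tM}{\widetilde M}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Deformation rigidity of simple affine vertex algebras]{Deformation rigidity of simple affine vertex algebras at all nongeneric levels}
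\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Linshaw and Qi that a simple affine vertex algebra $L_k(\g)$ has only trivial first-order deformations unless it equals the universal affine vertex algebra. The proof covers every simple Lie algebra and every level, including the nonadmissible and critical levels. We first show that a deformation of a simple vertex algebra of CFT type is determined by its singular part on strong generators, as Kovalchuk and Qi showed for freely generated algebras. We then show that any relation among the currents prevents the level from moving. As a by-product, $H^2_{1/2}(V,V)$ is finite-dimensional for every simple, strongly finitely generated $V$ of CFT type. We also treat reductive Lie algebras, nonsimple quotients and Lie superalgebras with nondegenerate Killing form, and we prove that all singlet and triplet algebras $\mathcal M(p)$ and $\mathcal W(p)$ are rigid.
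\end{abstract}

\maketitle

\section{Introduction}

A basic question about an algebraic structure is whether it is isolated or belongs to a family. In conformal field theory, this is the question of whether a chiral algebra has continuous parameters. The first test is to look for deformations over the ring $\C[t]/(t^2)$. If all of them are trivial, the structure is called rigid. For a grading-restricted vertex algebra $V$, Huang \cite{H1,H2} identified the equivalence classes of such deformations with a cohomology group $H^2_{1/2}(V,V)$.

Kovalchuk and Qi \cite{KQ} made this group computable when $V$ is freely generated. Their main idea is that a cohomology class depends only on the singular part of the deformed vertex operator on pairs of generators. For the universal affine vertex algebra $V^k(\g)$ of a simple Lie algebra $\g$, they found that the group is one-dimensional and is spanned by the variation of the level $k$. Their argument uses a PBW-type basis, so it does not apply to proper quotients of $V^k(\g)$.

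Linshaw and Qi \cite{LQ} then studied the simple quotient $L_k(\g)$. They proved that it is rigid when $k$ is a positive integer. They also proved that $L_{-4/3}(\mathfrak{sl}_2)$ is rigid, although it is neither rational nor $C_2$-cofinite. They conjectured that \emph{$L_k(\g)$ is rigid whenever $L_k(\g)\neq V^k(\g)$}. Since then, Butson and Nair \cite{BN} have proved rigidity for the boundary Virasoro minimal models. The results of Popov and Rastelli \cite{PR} include all Virasoro minimal models and $L_k(\mathfrak{sl}_2)$ at all admissible levels. In each of these cases the maximal ideal is generated by one well-understood singular vector. At nonadmissible levels in higher rank, the maximal ideal is much harder to describe.

This paper proves the conjecture in full (Theorem \ref{main}). Let $h^\vee$ and $r^\vee$ be the dual Coxeter number and the lacing number of $\g$. Together with the simplicity criterion of Gorelik and Kac \cite{GK1}, our theorem gives, for every $k\in\C$,
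\begin{equation}\label{answer}
\dim H^2_{1/2}(L_k(\g),L_k(\g))=
\begin{cases}
0&\text{if } r^\vee(k+h^\vee)\in\Q_{\geq0}\setminus\{1,\frac12,\frac13,\dots\},\\
1&\text{otherwise.}
\end{cases}
\end{equation}
The first case includes all admissible levels in every type, the nonadmissible levels $-h^\vee/6-1$ for $D_4,E_6,E_7,E_8$, and the critical level.

The proof is short, and it uses neither generators of the maximal ideal nor a classification of modules. It has two steps. The first (Theorem \ref{singular-part}) shows that the principle of Kovalchuk and Qi remains true when free generation is replaced by simplicity. For $L_k(\g)$, this leaves only the deformation of the level to $k+at$. The second step (Theorem \ref{level}) shows that $a=0$. A relation of lowest weight $d$ must lift to a singular vector at level $k+at$. The Casimir operator of $\g$ acts on this lift by $2d(k+h^\vee+at)$. But its eigenvalues on finite-dimensional modules cannot vary with $t$.

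Both steps apply more widely. The first implies that $H^2_{1/2}(V,V)$ is finite-dimensional for every simple, strongly finitely generated $V$ of CFT type. The second implies that if such a vertex algebra, or any other one of CFT type, contains $L_k(\g)\neq V^k(\g)$ at a noncritical level, then none of its first-order deformations changes $k$. We also use the first step to prove that the triplet algebras $\mathcal W(p)$ are rigid. These are $C_2$-cofinite but not rational.

Several ingredients are classical. Over $\C$, the fact that a simple vertex algebra is determined by the operator product expansions of its strong generators underlies uniqueness theorems such as that of \cite{ACKL}. The comparison of the weight of a singular vector with a Casimir eigenvalue goes back to Kac and Kazhdan \cite{KK}. Gorelik and Kac \cite{GK2} studied the parallel question for modules, relating self-extensions of irreducible highest weight modules to Jantzen filtrations. For the triplet algebras we fix a structure constant by the method of Belavin, Polyakov and Zamolodchikov \cite{BPZ}.

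Section 2 fixes notation and recalls the results we use. Section 3 shows that the singular part determines the deformation. Section 4 shows that relations fix the level, and proves the conjecture. Section 5 treats further examples.

\section{Preliminaries}

\subsection{Vertex algebras and strong generators}

We write $Y(u,x)=\sum_{n\in\Z}u_nx^{-n-1}$. The grading operator is $\dd$ and the translation operator is $D$.

\begin{defn}
A graded vertex algebra $V$ is of \emph{CFT type} if $V=\bigoplus_{n\geq0}V_{(n)}$, each $V_{(n)}$ is finite-dimensional, and $V_{(0)}=\C\one$. No conformal vector is assumed. We call $V$ \emph{simple} if its only graded ideals are $0$ and $V$.
\end{defn}

\begin{defn}
Let $S$ be a set of homogeneous vectors of positive weights. A \emph{word} in $S$ is an expression
\begin{equation}\label{word}
s^{(1)}_{n_1}\cdots s^{(l)}_{n_l}\one,\qquad l\geq0,\quad s^{(i)}\in S,\quad n_i\in\Z.
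\end{equation}
Its \emph{degree} is $\wt s^{(1)}+\cdots+\wt s^{(l)}$. It is \emph{normally ordered} if all $n_i$ are negative. In that case its degree is at most its weight. A \emph{normally ordered polynomial} is a formal linear combination of normally ordered words. The set $S$ \emph{strongly generates} $V$ if the normally ordered words span $V$.
\end{defn}

\subsection{First-order deformations}

Throughout the paper, $R=\C[t]/(t^2)$.

\begin{defn}
A \emph{first-order deformation} of $V$ is a graded vertex algebra $\tV$ over $R$ whose weight spaces are free $R$-modules, together with an identification $\tV/t\tV=V$. Two deformations are \emph{equivalent} if there is a graded $R$-linear isomorphism of vertex algebras between them that induces the identity on $V$. A deformation is \emph{trivial} if it is equivalent to $V\otimes R$. We call $V$ \emph{rigid} if all its first-order deformations are trivial.
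\end{defn}

\begin{rema}\label{flat}
We use two facts about free $R$-modules. First, multiplication by $t$ identifies $M/tM$ with $tM$, so $tv\in M$ makes sense for $v\in M/tM$. Second, a map of free modules that is surjective modulo $t$ is surjective. Its kernel is then free, and reduces modulo $t$ to the kernel of the reduced map.
\end{rema}

A graded splitting $\tV=V\oplus tV$ writes the vertex operator of $\tV$ as $Y+tY_1$. When the splitting preserves $\one$ and commutes with $D$, we call $Y_1$ a \emph{cocycle}. The cocycles form a vector space. By \cite{H2}, its quotient by the cocycles of trivial deformations is $H^2_{1/2}(V,V)$; see also \cite[Section 2]{KQ}.

\begin{rema}
Such a splitting always exists if $V$ is of CFT type and is either simple or has a conformal vector. Indeed, a homogeneous vector $v\neq0$ with $Dv=0$ is central. In the first case the ideal $v_{-1}V$ contains $\one$, and in the second case $L_0v=0$. So $\wt v=0$. Hence $\bigoplus_{n>0}V_{(n)}$ is a free graded $\C[D]$-module, and we may lift a basis. For these $V$, rigidity is therefore equivalent to $H^2_{1/2}(V,V)=0$.
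\end{rema}

\subsection{Affine vertex algebras}

Let $\g$ be a finite-dimensional simple Lie algebra, with the invariant form $(\cdot,\cdot)$ for which long roots have square length $2$. At level $\ell$, the affine Lie algebra $\gh$ acts with relations
\[
[x(m),y(n)]=[x,y](m+n)+m\ell(x,y)\delta_{m+n,0}.
\]
Let $\gh_-$ be the span of the $x(n)$ with $n<0$. For $k\in\C$, the universal affine vertex algebra is $V^k(\g)=U(\gh_-)\one$. Its maximal proper graded submodule $N$ is an ideal, and $L_k(\g)=V^k(\g)/N$. We have $L_0(\g)=\C\one$, and $L_k(\g)_{(1)}=\g$ for $k\neq0$.

\begin{thm}[\cite{GK1}]\label{GK}
$L_k(\g)\neq V^k(\g)$ if and only if $r^\vee(k+h^\vee)$ is a nonnegative rational number that is not the reciprocal of a positive integer.
\end{thm}

For $\ell\in R$, the same construction gives a vertex algebra $V^\ell_R(\g)=U(\gh_-)\one\otimes R$ over $R$. The action of the zero modes $x(0)$ on this space does not depend on $\ell$. Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\g$, and let $\Omega=\sum_ix_i(0)x^i(0)$. On $V^\ell_R(\g)$ we have the Sugawara identity
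\begin{equation}\label{sugawara}
\Omega+2\sum_{n>0}\sum_i x_i(-n)x^i(n)=2(\ell+h^\vee)\,\dd .
\end{equation}
Indeed, both sides kill $\one$, and the commutator of either side with $x(m)$ is $-2(\ell+h^\vee)m\,x(m)$; see \cite[Section 12.8]{K}. We have not divided by $\ell+h^\vee$, so the identity holds for every $\ell\in R$.

\section{The singular part determines the deformation}

The argument of \cite{KQ} defines a trivializing map on a PBW-type basis, by induction along the standard filtration of \cite{L1}. We use the same filtration. Since no such basis is available, we construct the graph of the map instead.

\subsection{Subalgebras closed under singular products}

The following lemma is standard over a field.

\begin{lemma}\label{closure}
Let $E$ be a graded vertex algebra over $R$, and let $S\subset E$ be a set of homogeneous vectors of positive weights. Suppose that $s_nu$ is a normally ordered polynomial in $S$ for all $s,u\in S$ and $n\geq0$. Then the subalgebra generated by $S$ is spanned over $R$ by normally ordered words. In particular, its weight-zero subspace is $R\one$.
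\end{lemma}

\begin{proof}
The subalgebra is spanned by the words (\ref{word}). We show by induction on the degree that each word is a normally ordered polynomial. For $s,u\in S$, we have
\[
[s_m,u_n]=\sum_{\alpha\geq0}\binom m\alpha(s_\alpha u)_{m+n-\alpha}.
\]
The vector $s_\alpha u$ is a combination of normally ordered words of weight $\wt s+\wt u-\alpha-1$. These have degree less than $\wt s+\wt u$. By the iterate formula, a mode of such a word acts on any given vector as a finite sum of products of modes of the same letters. So exchanging two adjacent modes in (\ref{word}) changes the word by words of lower degree. If some $n_i$ is nonnegative, we move that mode to the right, where it kills $\one$. Otherwise the word is already normally ordered.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{singular-part}
Let $V$ be a simple vertex algebra of CFT type, strongly generated by $S$. Let $\tV'$ and $\tV''$ be first-order deformations of $V$, with homogeneous lifts $s'\in\tV'$ and $s''\in\tV''$ of each $s\in S$. Suppose that for all $s,u\in S$ and $n\geq0$ there is a normally ordered polynomial $P_{s,u,n}$ over $R$ such that
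\[
s'_nu'=P_{s,u,n}(S'),\qquad s''_nu''=P_{s,u,n}(S'').
\]
Then there is an equivalence $\tV'\to\tV''$ that sends each $s'$ to $s''$.
\end{thm}

\begin{proof}
Let $\Gamma$ be the subalgebra of $\tV'\times\tV''$ generated over $R$ by the pairs $(s',s'')$. These pairs satisfy the hypothesis of Lemma \ref{closure}, so
\[
\Gamma_{(0)}=R\,(\one,\one).
\]
Both projections of $\Gamma$ are surjective, by Remark \ref{flat}. They induce the same homomorphism $\Gamma\to V$, since they do so on generators. Hence the kernel of the first projection has the form $0\times tJ$ for a graded subspace $J\subset V$.

Since the second projection is surjective, $tJ$ is an ideal of $\tV''$. So $J$ is an ideal of $V$. It does not contain $\one$, because $(0,t\one)\notin\Gamma_{(0)}$. By simplicity, $J=0$. Thus the first projection is an isomorphism. By symmetry so is the second, and $\Gamma$ is the graph of the required equivalence.
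\end{proof}

\begin{cor}
If $V$ is simple, of CFT type, and strongly generated by a finite set $S$, then
\[
\dim H^2_{1/2}(V,V)\leq\sum_{s,u\in S}\ \sum_{j<\wt s+\wt u}\dim V_{(j)}<\infty.
\]
\end{cor}

\begin{proof}
Fix homogeneous normally ordered polynomials over $\C$ with $s_nu=P_{s,u,n}(S)$ in $V$, for $s,u\in S$ and $n\geq0$. In the deformation given by a cocycle $Y_1$, we have
\[
s_nu-P_{s,u,n}(S)=t\,\delta_{s,u,n}(Y_1),\qquad \delta_{s,u,n}(Y_1)\in V_{(\wt s+\wt u-n-1)}.
\]
Each $\delta_{s,u,n}$ is linear in $Y_1$, because $t^2=0$. If all of them vanish on $Y_1$, the deformation is trivial by Theorem \ref{singular-part}.
\end{proof}

\section{Relations fix the level}

In this section $V$ is a vertex algebra of CFT type, not necessarily simple, and $\tV$ is a first-order deformation of $V$. We fix a graded homomorphism $\pi:V^k(\g)\to V$ that is injective on $\g$.

\subsection{Lifting the currents}

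For $V=V^k(\g)$, the next statement is contained in \cite[Section 6.2]{KQ}.

\begin{prop}\label{lift}
There exist $a\in\C$ and a graded homomorphism $\widetilde\pi:V^{k+at}_R(\g)\to\tV$ of vertex algebras over $R$ that reduces to $\pi$ modulo $t$.
\end{prop}

\begin{proof}
We have $\tV_{(0)}=R\one$. So by skew-symmetry and the commutator formula, $\tV_{(1)}$ is a Lie algebra under $[u,v]=u_0v$, and $u_1v=\kappa(u,v)\one$ defines a symmetric invariant $R$-valued form on it. The preimage of $\g$ in $\tV_{(1)}$ is an extension of $\g$ by the finite-dimensional abelian ideal $tV_{(1)}$. It splits by Whitehead's lemma. The restriction of $\kappa$ to the resulting copy of $\g$ is invariant, so it equals $(k+at)(\cdot,\cdot)$ for some $a\in\C$. The universal property of $V^{k+at}_R(\g)$ now gives $\widetilde\pi$.
\end{proof}

\subsection{Singular vectors at a deformed level}

\begin{lemma}\label{no-singular}
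Let $a\neq0$, and let $v\in V^{k+at}_R(\g)$ be homogeneous of weight $d>0$. If $x(n)v=0$ for all $x\in\g$ and $n>0$, then $v$ is divisible by $t$.
\end{lemma}

\begin{proof}
By (\ref{sugawara}), $\Omega v=(\lambda+2da\,t)v$, where $\lambda=2d(k+h^\vee)$. Write $v=v_0+tv_1$, with $v_0$ and $v_1$ in the weight-$d$ subspace of $U(\gh_-)\one$. Then
\[
(\Omega-\lambda)v_0=0,\qquad(\Omega-\lambda)v_1=2da\,v_0 .
\]
This subspace is a finite-dimensional $\g$-module, so $\Omega$ is diagonalizable on it. Since $(\Omega-\lambda)^2v_1=0$, we get $(\Omega-\lambda)v_1=0$. Hence $v_0=0$.
\end{proof}

\subsection{Rigidity of the level}

\begin{thm}\label{level}
Suppose that $\pi$ is not injective, and that its image $U$ is a direct summand of $V$ as a graded $\gh$-module. Then $a=0$ for every lift $\widetilde\pi$ as in Proposition \ref{lift}.
\end{thm}

\begin{proof}
Let $q:V\to U$ be a graded $\gh$-linear projection. Let $d>0$ be the lowest weight of $I=\ker\pi$. Choose $0\neq v_0\in I_{(d)}$, and a lift $v\in V^{k+at}_R(\g)$ of weight $d$. Then $\widetilde\pi(v)=tw$ for some $w\in V_{(d)}$. Choose $w'\in V^k(\g)_{(d)}$ with $\pi(w')=q(w)$. We claim that $v-tw'$ is killed by all positive modes.

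Let $x\in\g$ and $n>0$. Since $x(n)v_0\in I_{(d-n)}=0$, we can write $x(n)v=tu$ with $u\in V^k(\g)_{(d-n)}$. Applying $\widetilde\pi$ gives $\pi(u)=x(n)w$ in $V$. Applying $q$ then gives
\[
\pi(u)=x(n)q(w)=\pi(x(n)w').
\]
The map $\pi$ is injective in weights below $d$, so $u=x(n)w'$. Thus $x(n)(v-tw')=0$, as claimed.

The vector $v-tw'$ reduces to $v_0\neq0$ modulo $t$. By Lemma \ref{no-singular}, $a=0$.
\end{proof}

\begin{cor}
Suppose that $k\neq-h^\vee$, and that the image of $\pi$ is $L_k(\g)\neq V^k(\g)$. Then $a=0$ for every first-order deformation of $V$ and every lift $\widetilde\pi$.
\end{cor}

\begin{proof}
We check that $L=L_k(\g)$ is a direct summand of $V$. The graded dual $V'$ is a graded weak module for the vertex operator algebra $L$, by the contragredient construction of \cite[Section 5.2]{FHL}. On it, $x(n)$ acts as the transpose of $-x(-n)$. Let $\epsilon\in V'$ be the functional that takes the coefficient of $\one$. It is killed by all $x(n)$ with $n\geq0$. So there is a module map $V^k(\g)\to V'$ with $\one\mapsto\epsilon$. This map sends $u$ to $u_{-1}\epsilon$, so it factors through $L$.

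Its transpose is a graded module map $V\to L'$ that is nonzero on $\one$. The restriction to $L$ is injective because $L$ is irreducible, and it is bijective by comparing graded dimensions. Hence the kernel of $V\to L'$ is a complement to $L$.
\end{proof}

\subsection{Summary and remarks}

We can now prove the conjecture of Linshaw and Qi.

\begin{thm}\label{main}
Let $\g$ be a finite-dimensional simple Lie algebra and let $k\in\C$. If $L_k(\g)\neq V^k(\g)$, then $L_k(\g)$ is rigid, that is,
\[
H^2_{1/2}(L_k(\g),L_k(\g))=0.
\]
\end{thm}

\begin{proof}
The case $k=0$ is clear. Let $k\neq0$, and let $\tV$ be a first-order deformation of $V=L_k(\g)$. Theorem \ref{level} applies to the quotient map $\pi$, with $U=V$. So the lifts $\widetilde x=\widetilde\pi(x)$ of the vectors $x\in\g$ satisfy
\[
\widetilde x_0\widetilde y=\widetilde{[x,y]},\qquad
\widetilde x_1\widetilde y=k(x,y)\one,\qquad
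\widetilde x_n\widetilde y=0\quad(n\geq2).
\]
The same formulas hold in $V\otimes R$. Since $V$ is simple and a basis of $\g$ strongly generates it, $\tV$ is trivial by Theorem \ref{singular-part}.
\end{proof}

Formula (\ref{answer}) follows from Theorems \ref{main} and \ref{GK}, together with the computation for $V^k(\g)$ in \cite[Section 6.2]{KQ}. The case of that computation needed here is also contained in Theorem \ref{reductive} below.

\begin{rema}
Graded formal deformations of these algebras are also trivial, by the usual induction. If $Y^t\equiv Y+t^nY_n$ modulo $t^{n+1}$, then $Y+tY_n$ is a first-order deformation. So conjugation by some $1+t^n\phi_n$ removes $Y_n$, and the composite of these conjugations converges $t$-adically.
\end{rema}

\begin{rema}
The analogue of Theorem \ref{main} for $W$-algebras is false. The simple minimal $W$-algebra of $\mathfrak{sl}_4$ at level $-2$ collapses to $L_{-1}(\mathfrak{sl}_2)$ \cite{AKMPP}. It is a proper quotient of the universal $W$-algebra. But $L_{-1}(\mathfrak{sl}_2)=V^{-1}(\mathfrak{sl}_2)$ by Theorem \ref{GK}, so it is not rigid.
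\end{rema}

\section{Examples}

\subsection{Reductive Lie algebras}

Let $\g=\z\oplus\g_1\oplus\cdots\oplus\g_m$, with $\z$ abelian and each $\g_i$ simple. Let $\kappa$ be a nondegenerate symmetric invariant form on $\g$, of level $k_i\neq0$ on $\g_i$. The corresponding simple affine vertex algebra is
\[
V=H(\z)\otimes L_{k_1}(\g_1)\otimes\cdots\otimes L_{k_m}(\g_m),
\]
where $H(\z)$ is the Heisenberg vertex algebra. The case $m=0$ of the next theorem is due to \cite{KQ}.

\begin{thm}\label{reductive}
$\displaystyle\dim H^2_{1/2}(V,V)=\binom{\dim\z}{3}+\#\{i: L_{k_i}(\g_i)=V^{k_i}(\g_i)\}$.
\end{thm}

\begin{proof}
Let $\tV$ be a deformation. Since $\kappa$ is nondegenerate, we can identify $\tV_{(1)}$ with $\g\otimes R$ so that the invariant form is undeformed. The bracket is then $[x,y]+t\mu(x,y)$. Put $\xi(x,y,z)=\kappa(\mu(x,y),z)$. Invariance of the form says that $\xi$ is alternating. The Jacobi identity says that $\xi$ is a Chevalley--Eilenberg cocycle.

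The identification is unique up to $1+t\phi$ with $\phi$ skew-adjoint. Such a change adds to $\xi$ the coboundary of the $2$-form $\kappa(\phi\,\cdot,\cdot)$. We obtain a linear map
\[
H^2_{1/2}(V,V)\to H^3(\g,\C)=\Lambda^3\z^*\oplus\C\xi_1\oplus\cdots\oplus\C\xi_m,
\]
where $\xi_i$ is the component of $\kappa([\cdot,\cdot],\cdot)$ on $\g_i$. This map is injective by Theorem \ref{singular-part}.

Take $\xi=\zeta+\sum_ib_i\xi_i$ with $\zeta\in\Lambda^3\z^*$. Then $x\mapsto(1-b_it)x$ embeds the Lie algebra $\g_i$ in $\tV_{(1)}$, at level $k_i(1-2b_it)$. The subalgebra $L_{k_i}(\g_i)$ is a direct summand of $V$ as a graded module. So Theorem \ref{level} gives $b_i=0$ whenever $L_{k_i}(\g_i)\neq V^{k_i}(\g_i)$.

All remaining classes occur. We may vary the level of each universal factor. We may also replace $H(\z)$ by the universal affine vertex algebra of $\z\otimes R$, with the bracket $t\mu$ defined by $\zeta$.
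\end{proof}

\subsection{Nonsimple quotients}

Let $\g$ be simple again.

\begin{thm}
Let $k\neq-h^\vee$, and let $I$ be a nonzero proper ideal of $V^k(\g)$ with $I_{(1)}=0$. Then $V=V^k(\g)/I$ satisfies
\[
H^2_{1/2}(V,V)\cong\Hom_{\gh}(I,V).
\]
\end{thm}

\begin{proof}
By Theorem \ref{level} and Remark \ref{flat}, every deformation receives a surjection $\widetilde\pi:V^k(\g)\otimes R\to\tV$ lifting $\pi$. For $v\in I$, write $\widetilde\pi(v)=t\psi(v)$. Then $\psi\in\Hom_{\gh}(I,V)$, and
\begin{equation}\label{kernel}
\ker\widetilde\pi=\{v+tw: v\in I,\ \psi(v)+\pi(w)=0\}.
\end{equation}
Derivations of $\g$ are inner, so any other lift is $\widetilde\pi\circ(1+t\,x(0))$ for some $x\in\g$. It gives the same $\psi$, since $x(0)I\subset I$. Thus $\psi$ depends only on the cohomology class. The dependence is linear, and it is injective by (\ref{kernel}).

Conversely, for any $\psi$ the right side of (\ref{kernel}) is stable under $\gh$ and $t$. It is a graded ideal, because $\dd$ and $D$ are Sugawara operators. The weight-$n$ subspace of the quotient has complex dimension $2\dim V_{(n)}$ and reduces to $V_{(n)}$ modulo $t$. It is therefore free, and the quotient is a deformation that yields $\psi$.
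\end{proof}

\subsection{Affine vertex superalgebras}

Let $\g$ be a finite-dimensional simple Lie superalgebra with nondegenerate Killing form. Besides the simple Lie algebras, these are $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(m|2n)$ with $m\neq2n+2$, $F(4)$ and $G(3)$. We take $t$ to be even. See \cite{JQ} for the corresponding cohomology.

\begin{thm}
If $L_k(\g)\neq V^k(\g)$, then $L_k(\g)$ is rigid.
\end{thm}

\begin{proof}
We may assume $k\neq0$. Section 3 and identity (\ref{sugawara}) hold with the usual signs. The Casimir operator is invertible on the adjoint module and acts by zero on cohomology, so $H^2(\g,\g)=0$; see \cite{SZ}. The proof of Proposition \ref{lift} therefore gives a surjection $\widetilde\pi:V_R^{k+at}(\g)\to\tV$. It remains to show that $a=0$. Lemma \ref{no-singular} needs a replacement here, since $\Omega$ need not be diagonalizable.

By Remark \ref{flat}, $K=\ker\widetilde\pi$ is free and reduces to the maximal ideal $N$. The Cartan subalgebra acts diagonalizably on $V_R^{k+at}(\g)$, with complex weights. So each of its weight spaces in $K$ is free, and reduces to the corresponding weight space in $N$. Let $d$ be the lowest conformal weight of $N$, and let $\nu$ be a highest weight of $N_{(d)}$, maximal among its weights. Choose $v\in K_{(d)}$ of weight $\nu$, not divisible by $t$. It is killed by the positive modes and by the zero modes of the positive root vectors. So $\Omega v=(\nu,\nu+2\rho)v$, where $\rho$ is the Weyl vector. Now (\ref{sugawara}) gives
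\[
(\nu,\nu+2\rho)=2d(k+h^\vee+at)\quad\text{in }R,
\]
and hence $a=0$.
\end{proof}

\subsection{Singlet and triplet algebras}

Fix an integer $p\geq2$, and put
\[
c=13-6p-6/p,\qquad h_n=n(np+p-1),\qquad h=h_1=2p-1 .
\]
We use the following facts from \cite{Ka,A,AM}. The singlet algebra $\mathcal M(p)$ and the triplet algebra $\mathcal W(p)$ are simple vertex operator algebras. As Virasoro modules,
\[
\mathcal M(p)=\bigoplus_{n\geq0}L(c,h_n),\qquad
\mathcal W(p)=\bigoplus_{n\geq0}L(c,h_n)^{\oplus(2n+1)} .
\]
Each is strongly generated by its conformal vector $\omega$ and the space $P$ of primary vectors of weight $h$. This space has dimension $1$ or $3$, respectively. The irreducible module $L(c,h_n)$ is the quotient of the Verma module by one singular vector, of level $2n+1$. In particular, $L(c,0)$ is the universal Virasoro vertex algebra. Finally, both algebras carry a nondegenerate invariant bilinear form, by \cite{L2}. So $u_{2h-1}v=(u,v)\one$ defines a nondegenerate symmetric form on $P$.

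\begin{thm}
$\mathcal M(p)$ and $\mathcal W(p)$ are rigid for every $p\geq2$.
\end{thm}

\begin{proof}
Let $V$ be either algebra and let $\tV$ be a first-order deformation. We find lifts of the generators whose singular products are undeformed.

\smallskip
\noindent$\blacktriangleright$ \emph{The Virasoro vector.}
We have $\tV_{(1)}=0$, and $\tV_{(2)}$ has rank one. Choose the lift $\widetilde\omega$ with $\widetilde\omega_1\widetilde\omega=2\widetilde\omega$. Skew-symmetry gives $\widetilde\omega_0\widetilde\omega=D\widetilde\omega$. So the operators $L_n=\widetilde\omega_{n+1}$ satisfy the Virasoro relations, with some central charge $\widetilde c=c+at$.

The operators $L_{-1}-D$ and $L_0-\dd$ vanish modulo $t$ and commute with all $L_n$. Write them as $t\delta$ and $t\gamma$, where $\delta$ and $\gamma$ are Virasoro endomorphisms of $V$. The map $\delta$ raises the weight by one and commutes with $L_0$, so $\delta=0$. The commutator formula now reads
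\[
[L_0,Y(u,x)]=Y(L_0u,x)+xY(Du,x).
\]
The same identity holds with $\dd$ in place of $L_0$. Hence $\gamma$ is a derivation of $V$. It kills $\omega$.

\smallskip
\noindent$\blacktriangleright$ \emph{The primary vectors.}
Let $\tU$ be the universal Virasoro vertex algebra over $R$ of central charge $\widetilde c$. Its contravariant form is perfect on each weight space, because this is true modulo $t$. Let $\epsilon:\tV\to R$ take the coefficient of $\one$. Then $\epsilon L_n=0$ for $n\leq1$. So the formula
\[
(q(v),L_{-n_1}\cdots L_{-n_l}\one)=\epsilon(L_{n_l}\cdots L_{n_1}v)
\]
defines a graded Virasoro map $q:\tV\to\tU$. It is left inverse to the natural map $\tU\to\tV$. Thus $\tV=\tU\oplus\tM$, where $\tM=\ker q$ reduces to the sum of the components $L(c,h_n)$ with $n\geq1$. The lowest weight space $\tP=\tM_{(h)}$ lifts $P$ and is killed by $L_n$ for $n>0$. On it, $L_0$ acts by $H=h+t\gamma$.

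\smallskip
\noindent$\blacktriangleright$ \emph{The central charge.}
Consider the natural map to $\tM$ from the Virasoro module induced from $\tP$. By Remark \ref{flat}, it is surjective in weights below $h_2=6p-2$, and bijective in weights at most $h+2$. Since $h+3<h_2$, its kernel in weight $h+3$ lifts the level-three singular vectors. This kernel is killed by $L_1$ and $L_2$. For $u,u',u''\in\tP$, the vector $\chi=L_{-1}^3u+L_{-2}L_{-1}u'+L_{-3}u''$ satisfies
\begin{align*}
L_1\chi&=L_{-1}^2\big(6(H+1)u+3u'\big)+L_{-2}\big(2Hu'+4u''\big),\\
L_2\chi&=L_{-1}\big((18H+6)u+(4H+4+\widetilde c/2)u'+5u''\big).
\end{align*}
So for $\chi$ in the kernel we have $u'=-2(H+1)u$, $u''=H(H+1)u$, and
\[
\big(3H^2-7H+2+\widetilde c\,(H+1)\big)u=0 .
\]
As $\chi$ runs over the kernel, $u$ runs over all of $\tP$, since this is true modulo $t$. The coefficient of $t$ in the last equation gives
\[
2pa+6(p-p^{-1})\gamma=0\quad\text{on }P.
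\]
Thus $\gamma$ is a scalar on $P$. Applying the derivation $\gamma$ to $u_{2h-1}v=(u,v)\one$ shows that this scalar is zero. Hence $a=0$, and $\gamma=0$ on all of $V$. Every $u\in\tP$ therefore satisfies the undeformed relation
\begin{equation}\label{null}
\big(L_{-1}^3-2(h+1)L_{-2}L_{-1}+h(h+1)L_{-3}\big)u=0 .
\end{equation}
It follows that in weights below $h_2$, the Virasoro module $\tV$ coincides with its submodule
\begin{equation}\label{low}
\big(L(c,0)\otimes R\big)\oplus\big(L(c,h)\otimes\tP\big).
\end{equation}

\smallskip
\noindent$\blacktriangleright$ \emph{The structure constants.}
Choose an orthonormal $R$-basis $\{W^i\}$ of $\tP$, so that $W^i_{2h-1}W^j=\delta_{ij}\one$. Let $\epsilon_i:\tV\to R$ take the coefficient of $W^i$ in the decomposition $\tV_{(h)}=\tU_{(h)}\oplus\tP$. Put $f_{ijl}=\epsilon_l(W^i_{h-1}W^j)$. Invariance under $L_{-1},L_0,L_1$ shows that the vacuum three-point function of $W^i,W^j,W^l$ is
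\[
f_{ijl}\,\big((z_1-z_2)(z_1-z_3)(z_2-z_3)\big)^{-h}.
\]
Since $h$ is odd, locality makes $f_{ijl}$ alternating. We claim that $f_{ijl}\in\C$. For the singlet algebra it is zero. For the triplet algebra it is determined by $C=f_{123}\in R$.

To prove the claim in that case, consider the rational functions
\[
G_{ijlm}(z)=\epsilon_i\big(Y(W^j,1)Y(W^l,z)W^m\big)\in\C(z)\otimes R .
\]
Insert (\ref{null}) at the point $z$, as in \cite{BPZ}. By the Virasoro Ward identities, $L_{-1}$ acts there by $d/dz$, while $L_{-2}$ and $L_{-3}$ act by first-order operators with coefficients in $\C(z)$. So all $G_{ijlm}$ satisfy one monic linear differential equation of order three. Its coefficients lie in $\C(z)$ and do not depend on the deformation. Let $\mathcal S$ be its space of solutions in $\C(z)$, so that $\dim\mathcal S\leq3$.

Define three functionals on $\mathcal S$: the coefficient of $z^{-2h}$ at $0$, the coefficient of $(1-z)^{-2h}$ at $1$, and the constant term at $\infty$. On $G_{ijlm}$, they pick out the vacuum terms in the products of $W^l$ with $W^m$, of $W^j$ with $W^l$, and of $W^j$ with $W^m$. Their values are therefore
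\[
\delta_{ij}\delta_{lm},\qquad\delta_{im}\delta_{jl},\qquad\delta_{il}\delta_{jm}.
\]
Evaluating on the reductions of $G_{1122}$, $G_{1221}$ and $G_{1212}$ shows that the three functionals form a basis of $\mathcal S^*$. The displayed values do not involve $t$. Hence no $G_{ijlm}$ involves $t$.

In $Y(W^1,z)W^2$ there is no vacuum term. By (\ref{ward}) below and the irreducibility of $L(c,0)$, this series has no component in $\tU$. So it equals $Cz^{-h}W^3$ plus higher powers of $z$, and the coefficient of $z^{-h}$ in $G_{1212}$ is $C^2$. Thus $C^2\in\C$.

Moreover, $C$ is nonzero modulo $t$. Otherwise, by (\ref{ward}) and (\ref{low}), we would have $W^1_nW^2=0$ in $V$ for all $n\geq0$. Then $W^2$ would commute with $W^1_{2h-3}W^1$. This vector is a nonzero multiple of $\omega$, since $L_2$ sends it to $h\one$. That contradicts $L_0W^2=hW^2$. It follows that $C\in\C$, which proves the claim.

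\smallskip
\noindent$\blacktriangleright$ \emph{The singular products.}
Because the $W^i$ are primary, for $m>0$ we have
\begin{equation}\label{ward}
L_m\,W^i_nW^j=\big((m+1)(h-1)-n\big)\,W^i_{m+n}W^j .
\end{equation}
For $n\geq0$, the vector $W^i_nW^j$ has weight at most $4p-3<h_2$, so it lies in (\ref{low}). By irreducibility, a vector $v$ in (\ref{low}) is determined by the values $\epsilon(Xv)$ and $\epsilon_l(Xv)$, where $X$ runs over the monomials in the $L_m$ with $m>0$. For $v=W^i_nW^j$, formula (\ref{ward}) shows that these values are fixed complex multiples of $\delta_{ij}$ and $f_{ijl}$. They are therefore the same in $\tV$ as in $V\otimes R$.

Hence $W^i_nW^j$ is given by the same normally ordered polynomial in both deformations. The same is true of the singular products involving $\widetilde\omega$. By Theorem \ref{singular-part}, $\tV$ is trivial.
\end{proof}

\end{document}
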